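\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\title{On Sturm's Bound for Quasimodular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant, how many Fourier coefficients are needed to prove a congruence between quasimodular forms on $\Gamma_0(N)$. The bounds are explicit, do not depend on the modulus, and cover sums of forms of different weights. In particular, Nesterenko's multiplicity estimate for polynomials in $E_2,E_4,E_6$ holds modulo every prime.
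\end{abstract}

\section{Introduction}

In 1987 Sturm \cite{Stu} reduced the proof of a congruence between modular forms to a finite computation. Let $\mu(N)=[SL_2(\mathbb Z):\Gamma_0(N)]$. If $\sum a_nq^n$ is a modular form of weight $k$ on $\Gamma_0(N)$ with integer coefficients, and $m$ divides $a_n$ for $n\le\mu(N)k/12$, then $m$ divides every $a_n$. The bound is independent of $m$, and it has the same size as the dimension of the space.

Many generating functions are only quasimodular \cite{KZ}. They are polynomials, with modular coefficients, in
\[
E_2=1-24\sum_{n\ge1}\sigma_1(n)q^n,\qquad q=e^{2\pi i\tau}.
\]
The degree of the polynomial is called the depth. Often, as with MacMahon's sums of divisors \cite{AR}, several weights occur in one series.

In this paper we prove Sturm's theorem for these series. For a form on $\Gamma_0(N)$ with a Dirichlet character, for $1\le r\le k/2$, and for every modulus, it suffices to check the coefficients with
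\begin{align}
n&\le\tfrac12\,\mu(N)\,r(k-r)&&\text{in weight $k$ and depth at most $r$,}\label{b1}\\
n&\le\tfrac18\,\mu(N)\,k^2&&\text{in mixed weight at most $k$ and depth $0$,}\label{b2}\\
n&\le3\,\mu(N)\,k^2r&&\text{in mixed weight at most $k$ and depth at most $r$.}\label{b3}
\end{align}
Each bound has the order of magnitude of the dimension of the space, so it is optimal up to an absolute constant. We do not determine the best constants.

The closest earlier result is due to Craig \cite[Theorem 1.2]{Cra}. For level one and pure weight $2k$ he gave the bound $\lceil k^5\log k/12\rceil$, uniformly in the modulus. He raised the question of the optimal bound, and left higher levels and mixed weights for future work. In his situation \eqref{b1} gives $k^2/2$. Older methods replace $E_2$ by a modular form congruent to it \cite{Ser}, which gives bounds that grow with the modulus. The comparison of two modular forms of different weights is treated in \cite{CKR}. In characteristic zero the order of vanishing is bounded by the multiplicity estimates of Nesterenko \cite{Nes} and Pellarin \cite{Pel}. These rest on the derivation $q\,d/dq$, which modulo $p$ annihilates all series in $q^p$.

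We use the substitution $q\mapsto q^2$ instead, as is done in Mahler's method \cite{Nis}. We combine it with the device of estimating dimensions by counting initial terms, familiar from Newton--Okounkov bodies \cite{KKh}. For \eqref{b3} we also need a theorem of Katz on $p$-adic modular forms.

Section 2 attaches to each form a polynomial over a power series ring of characteristic $p$. Section 3 contains the dimension count. In Sections 4, 5 and 6 we prove \eqref{b1}, \eqref{b2} and \eqref{b3}, respectively. Throughout, $E_4$, $E_6$ and $\Delta$ have their usual meaning, and $\ord$ is the order of a power series in $q$. The Hasse derivative $\partial_x^{[i]}$ is defined by $\partial_x^{[i]}x^n=\binom nix^{n-i}$.

\section{Preliminaries}

Let $M_k(N,\chi)$ be the $\Qb$-space of holomorphic modular forms of weight $k$ and character $\chi$ on $\Gamma_0(N)$ with algebraic Fourier coefficients. It spans the corresponding complex space. The coefficients of each of its elements lie in a number field and have bounded denominators \cite[\S12.3]{DI}. Put
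\[
Q_k^r(N,\chi)=\bigoplus_{l=0}^rM_{k-2l}(N,\chi)E_2^l,\qquad
Q_{\le k}^r(N,\chi)=\bigoplus_{\kappa=0}^kQ_\kappa^r(N,\chi),
\]
and $M_{\le k}=Q^0_{\le k}$. It is a standard consequence of the transformation laws that these sums are direct in $\Qb[[q]]$.

Fix a prime $p$ and a valuation $v$ of $\Qb$ with $v(p)=1$. Its value group is $\mathbb Q$, and we call its residue field $\F$. For a power series $F$, or a polynomial with power series coefficients, $v(F)$ denotes the least valuation of its scalar coefficients. The minimum exists for all the series that occur below. If $F\ne0$, we divide $F$ by a constant of valuation $v(F)$ and reduce the coefficients. The result $\overline F$ is nonzero and is defined up to $\F^*$, and $\overline{FG}=\overline F\,\overline G$.

For a nonzero form $f=\sum a_nq^n$ we set
\[
\ord_vf=\ord\overline f=\min\{n:v(a_n)=v(f)\}.
\]
If $\ord_vf\le B$ for all $p$ and $v$, then the $a_n$ with $n\le B$ generate the same fractional ideal as all the $a_n$. Thus $B$ is a Sturm bound for every modulus, and it is $\ord_v f$ that we shall estimate. Sturm's theorem says that
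\begin{equation}\label{sturm}
\ord_vf\le\mu(N)k/12\qquad(0\ne f\in M_k(N,\chi)).
\end{equation}

Write $f=\sum_{\kappa,l}f_{\kappa,l}E_2^l$ with $f_{\kappa,l}\in M_{\kappa-2l}(N,\chi)$, and define
\[
f^*(q,t,X)=\sum_{\kappa,l}t^\kappa f_{\kappa,l}\,(E_2+X)^l,\qquad
f^{[i,j]}=\sum_{\kappa,l}\binom\kappa i\binom lj f_{\kappa,l}E_2^{l-j}.
\]
The map $f\mapsto f^*$ is linear and multiplicative, $f^*(q,1,0)=f$, and
\begin{equation}\label{der}
(f^{[i,j]})^*=t^{i-2j}\,\partial_t^{[i]}\partial_X^{[j]}f^*.
\end{equation}
Let $(Vf)(\tau)=f(2\tau)$. Since $2E_2(2\tau)-E_2(\tau)\in M_2(2,1)$, the operator $V$ maps $Q_\kappa^r(N,\chi)$ into $Q_\kappa^r(2N,\chi)$, and
\begin{equation}\label{V}
(Vf)^*(q,t,X)=f^*(q^2,t,X/2).
\end{equation}

In each proof we shall choose $a,b\in\Qb$ with $v(a)\ge0$, allowing $a=0$ or $b=0$. Given this choice, we put
\[
\widehat f=f^*(q,1+aT,bY),\qquad [f]=\overline{\widehat f}\in\F[[q]][T,Y].
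\]
Let $\bar t\in\F[T]$ be the image of $1+aT$. We say that $u$ \emph{comes from} the form $g$ if $u=c\,\bar t^{\,n}[g]$ with $c\in\F^*$ and $n\in\mathbb Z$. By \eqref{der}, a nonzero derivative $\partial_T^{[i]}\partial_Y^{[j]}[f]$ comes from $f^{[i,j]}$. If $p$ is odd, or if $b=0$ so that $Y$ is absent, we define
\[
\sigma u=u(q^2,T,Y/2).
\]
By \eqref{V}, if $u$ comes from $g$ then $\sigma u$ comes from $Vg$.

Finally, let $\ga=(\ga_1,\ga_2)\in\mathbb R^2$, and give $q^nT^iY^j$ the $\ga$-degree $n+i\ga_1+j\ga_2$. The \emph{initial form} $\ini_\ga u\in\F[q,T,Y]$ of a nonzero $u\in\F[[q]][T,Y]$ is the sum of its terms of least $\ga$-degree. We have
\begin{equation}\label{init}
\ini_\ga(uu')=\ini_\ga u\cdot\ini_\ga u',\qquad \ini_{2\ga}\sigma u=\sigma\ini_\ga u.
\end{equation}
If a Hasse derivative of $\ini_\ga u$ in $T,Y$ is nonzero, then it is the initial form of the same derivative of $u$. Inequalities between points of $\mathbb R^2$ are meant to hold in both coordinates.

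\section{A Dimension Count}

\begin{lemma}\label{count}
Assume that $\ga_1>0$ or $v(a)>0$. Let $u_0,\dots,u_d$ come from forms $g_0,\dots,g_d$ on $\Gamma_0(N')$, where $g_0$ has character $\chi$ and each of the others has character $\chi$ or $1$. Suppose that $\ini_\ga u_0=cq^L$ with $c\in\F^*$, and that $\ini_\ga u_1,\dots,\ini_\ga u_d$ are algebraically independent over $\F(q)$. Write $\mu'=\mu(N')$.
\begin{enumerate}
\item[(a)] If $d=1$, and $g_0,g_1$ have pure weights at most $k$ and depths at most $r\le k/2$, then $L\le\mu'r(k-r)/6$.
\item[(b)] If $d=1$ and $g_0,g_1\in M_{\le k}$, then $L\le\mu'k^2/24$.
\item[(c)] If $d=2$, $g_0,g_1\in Q^r_{\le k}$ and $g_2\in Q^r_{\le\lambda k}$ with $\lambda\ge1$, then $L\le\lambda\mu'k^2r/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $L>0$. In (a) and (b) put $\lambda=1$ and $n_2=0$. Let $e$ be the order of $\chi$, and let $n$ be a large even integer. Consider those products
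\begin{equation}\label{prod}
\Delta^ig_0^{n_0}\cdots g_d^{n_d},\qquad 0\le i<eL,\quad n_0+n_1+\lambda n_2\le n,
\end{equation}
which have trivial character. For given $n_1,\dots,n_d$ this confines $n_0$ to one residue class modulo $e$. So the number of products is
\begin{equation}\label{num}
\frac{Ln^{d+1}}{\lambda\,(d+1)!}+O(n^d).
\end{equation}

The assumption on $\ga$ and $a$ gives $\ini_\ga\bar t=1$. Hence, up to scalars, the initial forms of $[\Delta]$, $[E_4]$, $[E_6]$ are $q$, $1$, $1$, and the initial form belonging to \eqref{prod} is
\[
q^{i+Ln_0}(\ini_\ga u_1)^{n_1}\cdots(\ini_\ga u_d)^{n_d}.
\]
For given $n_1,\dots,n_d$ the exponents $i+Ln_0$ are distinct. These initial forms are therefore linearly independent over $\F$. It follows that the products are linearly independent over $\Qb$. Indeed, given a relation, we could apply $g\mapsto\widehat g$, normalize and reduce it, and take the terms of least $\ga$-degree.

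The products lie in $Q^{nr}_{\le W}(N',1)$, where $W=nk+12eL$, and $r=0$ in (b). In (a) each has a pure even weight at most $W-12$. We multiply it by a monomial in $E_4,E_6$ to make the weight equal to $W$, which does not change the initial form.

By \eqref{sturm} we have $\dim M_\kappa(N',1)\le\mu'\kappa/12+1$, and this space is zero for odd $\kappa$. So in the three cases the number \eqref{num} is at most
\[
\frac{\mu'r(k-r)}{12}\,n^2+O(n),\qquad
\frac{\mu'k^2}{48}\,n^2+O(n),\qquad
\frac{\mu'k^2r}{48}\,n^3+O(n^2).
\]
Now let $n\to\infty$.
\end{proof}

We shall use the lemma with $N'=2N$ and $N'=4N$. Note that $\mu(2N)\le3\mu(N)$ and $\mu(4N)\le6\mu(N)$.

\section{Forms of Pure Weight}

\begin{thm}\label{pure}
Let $1\le r\le k/2$ and $0\ne f\in Q_k^r(N,\chi)$. Then for every $p$ and $v$,
\[
\ord_vf\le\tfrac12\,\mu(N)\,r(k-r).
\]
\end{thm}

\begin{proof}
Put $M=\ord_vf$. By \eqref{sturm} we may assume that $f$ has positive depth. Take $a=0$, so that $\widehat f=\sum_jb^jf^{[0,j]}Y^j$, and choose $b$ with
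\begin{equation}\label{b}
v(b)=\max_{j\ge1}\frac{v(f)-v(f^{[0,j]})}{j}.
\end{equation}
Then $v(b^jf^{[0,j]})\ge v(f)$ for all $j$, with equality for some $j\ge1$. Thus $[f]=\sum_{j=0}^Jw_j(q)Y^j$ has degree $J\ge1$, and $\ord w_0=M$. Put
\[
\al=\max_{j\ge1}\frac{M-\ord w_j}{j}.
\]
For $\ga_2>\al$ the initial form of $[f]$ is a scalar multiple of $q^M$. We produce $u_0,u_1$ as in Lemma \ref{count}(a), with $N'=2N$ and $L\ge M$. This proves the theorem.

Suppose that $p=2$. By \eqref{V}, the coefficient of $Y^0$ in $\widehat{Vf}$ has valuation $v(f)$, and some other coefficient has smaller valuation. So $Y$ divides $[Vf]$. Take $\ga_2>\al$, $u_0=[f]$ and $u_1=[Vf]$.

Suppose that $p$ is odd and $\al>0$. Take $\ga_2=3\al/2$. If $j$ attains the maximum defining $\al$, then $2\ord w_j+j\ga_2<2M$. So $Y$ divides the initial form of $\sigma[f]$. Take $u_0=[f]$ and $u_1=\sigma[f]$.

Suppose that $p$ is odd and $\al\le0$. Then $\ord w_J\ge M$. Take $u_0=w_J=\partial_Y^{[J]}[f]$ and $u_1=[f]$, with $\ga_2$ so negative that $Y$ divides $\ini_\ga[f]$.
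\end{proof}

\begin{rem}
The bounds known in characteristic zero can fail modulo a prime. A nonzero element of $Q_k^1(1,1)$ has order at most $k/6$; see \cite{KK,Pel}. For $k=36$ this order is attained by the solution
\[
f=q^6+\tfrac{1656}{7}q^7+\cdots
\]
of the equation $f''-6E_2f'+105E_2'f=0$ of Kaneko and Koike \cite{KK}, where the prime denotes $q\,d/dq$. For $p=7$ this form has $\ord_vf\ge7$.
\end{rem}

\section{Modular Forms of Mixed Weight}

The components of a form of mixed weight may have much larger denominators than their sum. These are the divided congruences of Katz \cite{Ka1}. We make no assumption on the components.

\begin{thm}\label{mixed}
Let $k\ge1$ and $0\ne f\in M_{\le k}(N,\chi)$. Then for every $p$ and $v$,
\[
\ord_vf\le\tfrac18\,\mu(N)\,k^2.
\]
\end{thm}

\begin{proof}
Put $M=\ord_vf$. Take $b=0$, so that $\widehat f=\sum_ia^if^{[i,0]}T^i$. Choose $a$ with $v(a)\ge0$ as small as possible subject to $v(a^if^{[i,0]})\ge v(f)$ for all $i$. Then $[f]=\sum_{i=0}^Iw_i(q)T^i$ with $w_I\ne0$ and $\ord w_0=M$. If $v(a)>0$, minimality gives $I\ge1$.

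Suppose that $\ord w_i<M$ for some $i$. Put $\al=\max_{i\ge1}(M-\ord w_i)/i>0$ and $\ga_1=3\al/2$. As in the previous proof, $\ini_\ga[f]$ is a scalar multiple of $q^M$, and $T$ divides $\ini_\ga\sigma[f]$. Lemma \ref{count}(b), with $N'=2N$, gives the result.

Otherwise $q^M$ divides $[f]$. If $v(a)>0$, we apply Lemma \ref{count}(b) to $u_0=w_I$ and $u_1=[f]$, with $\ga_1$ sufficiently negative. If $v(a)=0$, then $T\mapsto t=1+aT$ is an invertible change of variable over the valuation ring. So $f^*=\sum t^\kappa f_{\kappa,0}$ has valuation $v(f)$, and its reduction is divisible by $q^M$. Some $f_{\kappa,0}$ then has $\ord_vf_{\kappa,0}\ge M$, and \eqref{sturm} gives $M\le\mu(N)k/12$.
\end{proof}

\begin{rem}
Let the Hecke operators $T_n$ act on the direct sum of the spaces of cusp forms on $\Gamma_0(N)$ of weights at most $k$. By Theorem \ref{mixed}, the linear forms $a_n$ with $n\le\mu(N)k^2/8$ on the rational points of this space generate the same lattice as all the $a_n$. Since $a_m(T_nf)=a_n(T_mf)$, every $T_n$ is a $\mathbb Z$-linear combination of those with $n\le\mu(N)k^2/8$.
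\end{rem}

\section{Quasimodular Forms of Mixed Weight}

Both $T$ and $Y$ are now present, and we need two independent initial forms. We shall find them by exploiting the fact that $\sigma$ fixes $T$ and halves $Y$. The argument requires the degree in $T$ to be less than $p$, and this is where we use the following known result.

\begin{prop}[Katz]\label{katz}
If $g\in Q^r_{\le k}(N,\chi)$ and $\nu$ is an integer prime to $p$, then $v(g^*(q,\nu,0))=v(g)$.
\end{prop}

This is contained in \cite[Chapter V]{Ka2}; see also \cite{Ka1}. Classical forms of level $N$ and the series $E_2$ are, up to scalars, generalized $p$-adic modular functions. By the $q$-expansion principle, the action of $\mathbb Z_p^*$ on these functions preserves the valuation of the $q$-expansion. On $Q^r_\kappa(N,\chi)$ the element $\nu$ acts as $\nu^\kappa$ times a root of unity that depends only on $\nu$ and the $p$-part of $\chi$.

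\begin{lemma}\label{tame}
Let $s\ge0$, $a=p^s$ and $k<(p-1)p^s$. For any $b$ and any nonzero $g\in Q^r_{\le k}(N,\chi)$,
\[
v(\widehat g)=\min_{j\ge0}v(b^jg^{[0,j]})\qquad\text{and}\qquad\deg_T[g]<p.
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of the $(p-1)p^s$ integers in $[1,p^{s+1}]$ that are prime to $p$. For $\nu\in U$ let
\[
\ell_\nu(t)=\prod_{\nu'\in U,\ \nu'\ne\nu}\frac{t-\nu'}{\nu-\nu'},\qquad A=\sum_{i=1}^sp^{s+1-i}.
\]
For $1\le i\le s+1$, each invertible class modulo $p^i$ contains $p^{s+1-i}$ elements of $U$. So the denominator of $\ell_\nu$ has valuation $A-s$. At $t=1+p^sT$ the factor $t-\nu'$ has valuation $\min(s,v(1-\nu'))$, and these numbers add up to $A$ as $\nu'$ runs over $U$. Therefore
\[
v\bigl(\ell_\nu(1+p^sT)\bigr)=s-\min(s,v(1-\nu))\ge0.
\]
Equality holds only if $\nu\equiv1\pmod{p^s}$. In that case the degree of the reduction is the number of $\nu'\ne\nu$ with $\nu'\equiv1\pmod{p^s}$, which is less than $p$.

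By \eqref{der}, the coefficient of $X^j$ in $g^*$ is $C_j(t)=t^{2j}(g^{[0,j]})^*(q,t,0)$. It has degree at most $k$ in $t$, so $C_j=\sum_{\nu\in U}C_j(\nu)\ell_\nu$. By Proposition \ref{katz}, every $C_j(\nu)$ has valuation $v(g^{[0,j]})$, and $C_j(1)=g^{[0,j]}$. Hence $C_j(1+p^sT)$, if nonzero, has exactly this valuation, and its reduction has degree less than $p$. Both assertions follow.
\end{proof}

The next step is purely algebraic. For $u=\sum u_{ij}(q)T^iY^j\in\F[[q]][T,Y]$ with $u_{00}\ne0$, put
\[
\al_1(u)=\max_{i\ge1}\frac{\ord u_{00}-\ord u_{i0}}{i},\qquad
\al_2(u)=\max_{j\ge1}\frac{\ord u_{00}-\ord u_{0j}}{j},
\]
where the value $-\infty$ is allowed.

\begin{prop}\label{indep}
Let $p$ be odd, and let $\cS\subset\F[[q]][T,Y]$ be a finite set that contains, up to scalars, all nonzero Hasse derivatives in $T,Y$ of its elements. Suppose that $u_{00}\ne0$ and $\deg_Tu<p$ for all $u\in\cS$. Suppose also that $\al_l=\max_{u\in\cS}\al_l(u)$ is positive for $l=1,2$, and put $\al=(\al_1,\al_2)$. Then there is $\ga>\al$ such that
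\begin{enumerate}
\item[(i)] $\ini_\ga u$ is the leading term of $u_{00}$ for every $u\in\cS$;
\item[(ii)] two elements of $\sigma\cS\cup\sigma^2\cS$ have initial forms that are algebraically independent over $K=\F(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u\in\cS$. Applying the definition of $\al_2$ to $\partial_T^{[i]}u$, and that of $\al_1$ to $u$, we get
\begin{equation}\label{corner}
\ord u_{ij}+i\al_1+j\al_2\ge\ord u_{00}.
\end{equation}
So (i) holds for every $\ga>\al$. Assume that (ii) fails for every $\ga>\al$. Write $\cS_\ga=\{\ini_\ga u:u\in\cS\}$. The map $\sigma$ preserves algebraic independence over $K$. Using \eqref{init} at $4\ga$ and at $2\al$, we conclude that
\begin{enumerate}
\item[(A)] for $\ga\ge\al/2$, any two elements of $\cS_\ga$ are algebraically dependent over $K$;
\item[(B)] any element of $\cS_\al$ and any element of $\sigma\cS_{\al/2}$ are algebraically dependent over $K$.
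\end{enumerate}
We derive a contradiction in four steps.

\emph{Step 1.} Let $\ga\ge\al/2$, and suppose that some element of $\cS_\ga$ involves $T$. Its degree in $T$ is less than $p$, so by differentiating it we find an element $xT+y$ of $\cS_\ga$ with $x,y\in K[Y]$ and $x\ne0$. A scalar multiple of $x$ also lies in $\cS_\ga$, so (A) forces $x\in K$. Thus for some $u\in\cS$,
\begin{equation}\label{lin}
\ini_\ga u=x\,(P_\ga+z),\qquad P_\ga=T+\phi_\ga(Y),
\end{equation}
where $x\in K^*$, $z\in K$ and $\phi_\ga(0)=0$. As the left side is homogeneous, the coefficients of $\phi_\ga$ have the form $cq^n$ with $c\in\F$ and $n\in\mathbb Z$.

Since $K[T,Y]=K[P_\ga,Y]$, a polynomial that is algebraically dependent on $P_\ga$ lies in $K[P_\ga]$. Hence $\cS_\ga\subset K[P_\ga]$, and $P_\ga$ does not depend on the choice of $u$. For $j\ge1$ we get $\partial_Y^{[j]}\phi_\ga\in K[P_\ga]\cap K[Y]=K$. By Lucas's theorem on binomial coefficients, every exponent of $Y$ in $\phi_\ga$ is a power of $p$, possibly $p^0$.

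Let $\cW$ be the set of $\ga\ge\al/2$ for which some element of $\cS_\ga$ involves $T$ and some element involves $Y$. For $\ga\in\cW$ we have $\phi_\ga\ne0$, so every element of $K[P_\ga]\setminus K$ involves both variables.

\emph{Step 2.} Two distinct points of $\cW$ have no coordinate in common. To see this, let $\ga\in\cW$ and take $u$ as in \eqref{lin}. If we increase $\ga_1$ alone, the initial form of $u$ becomes $x(\phi_\ga+z)$. If we increase $\ga_2$ alone, it becomes $x(T+z)$. Each of these involves exactly one variable, so the new point is not in $\cW$.

\emph{Step 3.} Equality occurs in \eqref{corner} for some $u$ with $i>0$, and for some $u$ with $j>0$. So $\al\in\cW$, and some $w\in\cS_{\al/2}$ is not in $K$. By (B) we have $\sigma\cS_{\al/2}\subset K[P_\al]$. Thus $w$ involves both variables, and $\al/2\in\cW$. The same inclusion, applied to \eqref{lin} at $\al/2$, gives $\sigma P_{\al/2}=P_\al$. That is,
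\begin{equation}\label{twist}
\phi_\al=\sigma\phi_{\al/2}.
\end{equation}

\emph{Step 4.} Let $\ga\in\cW$ with $\ga>\al/2$. Let $cq^nY^m$ be the term of highest degree in $\phi_\ga$, and take $u$ as in \eqref{lin}. For small $\epsilon>0$, the initial form of $u$ at $\ga-\epsilon(m,1)$ consists of the terms $T^iY^j$ of $\ini_\ga u$ for which $mi+j$ is largest. It is therefore
\begin{equation}\label{edge}
x\,(T+cq^nY^m).
\end{equation}
Let $\epsilon_0$ be maximal such that this is the initial form for all $0<\epsilon<\epsilon_0$ and such that $\ga'=\ga-\epsilon_0(m,1)\ge\al/2$. Then \eqref{edge} is the part of $\ini_{\ga'}u$ on which $mi+j$ is smallest. In particular $\ga'\in\cW$. Now $\ini_{\ga'}u$ is a polynomial in $P_{\ga'}$, so this lowest part is a $K$-multiple of a power of the lowest part of $P_{\ga'}$. The latter must then be $T+cq^nY^m$. Hence the term of lowest degree in $\phi_{\ga'}$ is the term of highest degree in $\phi_\ga$.

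Start at $\al$ and repeat the move from $\ga$ to $\ga'$. The degree $m$ never decreases and is bounded, so the direction changes only finitely often. Along a fixed line the initial forms of the finitely many $u\in\cS$ change only finitely often. So the process stops, at a point of $\cW$ that has a coordinate in common with $\al/2$. By Steps 2 and 3 this point is $\al/2$.

By \eqref{twist}, $\phi_\al$ and $\phi_{\al/2}$ have the same degree $m$. So the degree was constant throughout, and $\phi_{\al/2}$ equals the highest term $cq^nY^m$ of $\phi_\al$. Now \eqref{twist} gives $cq^n=2^{-m}cq^{2n}$, and hence $2^m=1$ in $\F$. But $m$ is a power of $p$, so $2^m=2$. This is the required contradiction.
\end{proof}

\begin{thm}\label{full}
Let $1\le r\le k/2$ and $0\ne f\in Q^r_{\le k}(N,\chi)$. Then for every $p$ and $v$,
\[
\ord_vf\le3\,\mu(N)\,k^2r.
\]
\end{thm}

\begin{proof}
Put $M=\ord_vf$. By Theorem \ref{mixed} we may assume that $f$ has positive depth. Let $s\ge0$ be least with $k<(p-1)p^s$, and take $a=p^s$.

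We need an auxiliary form that depends on $T$. For an odd polynomial $\psi(x)=\sum\psi_ix^i$ that takes integer values on $\mathbb Z$, put
\[
h=\sum_{n\ge1}q^n\sum_{d\mid n}\psi(d)\in\mathbb Z[[q]].
\]
This is a linear combination of $1$ and the Eisenstein series of level one and weight at most $1+\deg\psi$. It has depth at most one, and
\begin{equation}\label{hstar}
h^*=\rho(t)-\frac{\psi_1}{24}\,t^2X+\sum_{n\ge1}q^n\sum_{d\mid n}t\,\psi(dt)
\end{equation}
for some polynomial $\rho$. If $\psi(1)=0$, the coefficient of $qT$ in $\widehat h$ is $a\psi'(1)$. We shall use the odd polynomials $\binom{x+m}{2m+1}$. For $m\ge1$ they vanish at $x=1$, with derivative $\pm(m+1)!\,(m-1)!/(2m+1)!$ there.

\emph{The case $p=2$.} Take $m=2^s\le2k$ and $\psi(x)=x^2\binom{x+m}{2m+1}$. Then $\psi_1=0$, and $h\in M_{\le6k}(1,1)$ because $2m+4\le6k$. The number
\[
a\psi'(1)=\pm\frac{m+1}{2m+1}\binom{2m}{m}^{-1}
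\]
has valuation $-1$, while $v(h)\ge0$. So $[h]$ is divisible by $T$, and it does not involve $Y$.

Choose $b$ by \eqref{b}. By Lemma \ref{tame}, the coefficients of $Y^0$ and of some $Y^j$, $j\ge1$, in $\widehat f$ both have valuation $v(f)=v(\widehat f)$. Thus $\ord[f]_{00}=M$, and $Y$ divides $[Vf]$ by \eqref{V}. For large $\ga_1,\ga_2$, Lemma \ref{count}(c) applies to $[f]$, $[Vf]$, $[h]$ with $N'=2N$ and $\lambda=6$. It gives $M\le\frac94\mu(N)k^2r$.

\emph{The case of odd $p$.} Put $k'=\max(k,p^s+1)$. If $s=0$, then $k'=k$ and $p\ge5$. If $s\ge1$, then $p^s\le3k/2$. In both cases
\[
k'\le2k\qquad\text{and}\qquad k'<(p-1)p^s.
\]
Let $\mathcal V$ be the union of the spaces $Q^r_{\le k'}(N,\chi)$ and $Q^r_{\le k'}(N,1)$. Choose $b$ with $v(b)$ as small as possible subject to
\begin{equation}\label{ball}
v(b^jg^{[0,j]})\ge v(g)\qquad(g\in\mathcal V,\ j\ge1).
\end{equation}
The minimum exists. Indeed, each of the two spaces is defined over a number field, so it has a basis of forms of valuation $0$ with linearly independent reductions. It suffices to impose \eqref{ball} on these bases, and the condition is not empty because $E_2\in\mathcal V$. Equality holds in \eqref{ball} for some $j\ge1$ and some nonzero $g=G$. By Lemma \ref{tame}, $[G]$ involves $Y$, and every nonzero $g\in\mathcal V$ satisfies
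\begin{equation}\label{origin}
v(\widehat g)=v(g),\qquad [g]_{00}=\overline g\ne0,\qquad\deg_T[g]<p.
\end{equation}

Take $\psi(x)=\binom{x+m}{2m+1}$ with $2m+1=p^s$. Then $h\in\mathcal V$ and $h=q^{m+1}+\cdots$, so $v(\widehat h)=0$ and $\ord[h]_{00}=m+1$. We claim that $\al_1([h])>0$. If $s=0$, then $h=(1-E_2)/24$, and the coefficient of $T$ in $\widehat h$ is $-E_2/12$. Its reduction has order $0$. If $s\ge1$, then $m+1\ge2$, and the coefficient of $qT$ in $\widehat h$ is $\pm\binom{p^s-1}{m+1}^{-1}$, which is a unit. This proves the claim.

Let $\cS$ consist of $[f]$, $[G]$, $[h]$ and all their nonzero Hasse derivatives in $T,Y$. Each $u\in\cS$ comes from a form in $\mathcal V$, so $u_{00}\ne0$ by \eqref{origin}. Also $\deg_Tu<p$. Define $\al_1,\al_2$ as in Proposition \ref{indep}. We have shown that $\al_1>0$.

If $\al_2>0$, Proposition \ref{indep} provides $\ga$, $u_1$, $u_2$ for which Lemma \ref{count}(c) applies with $u_0=[f]$, $L=M$, $N'=4N$, $\lambda=1$, and $k'$ in place of $k$. Hence
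\[
M\le\tfrac68\,\mu(N)\,k'^2r\le3\,\mu(N)\,k^2r.
\]

Suppose finally that $\al_2\le0$. Then $[h]$ does not involve $Y$. Otherwise \eqref{hstar} would give $\ord[h]_{01}=0<\ord[h]_{00}$. Let $J=\deg_Y[f]\ge0$ and $u_0=\partial_Y^{[J]}[f]$. This element does not involve $Y$ either, and $\al_2\le0$ gives
\[
L:=\ord\,(u_0)_{00}=\ord[f]_{0J}\ge M.
\]
Let $u$ be whichever of $u_0$ and $[h]$ has the larger value of $\al_1(\cdot)$, and put $\ga_1=\frac32\al_1(u)>0$. Then $\ini_\ga u_0$ is a scalar multiple of $q^L$, while $\ini_\ga\sigma u$ lies in $\F[q,T]$ and is divisible by $T$. Take $\ga_2$ so negative that $\ini_\ga[G]$ involves $Y$. Lemma \ref{count}(c) applies to $u_0$, $\sigma u$, $[G]$ with $N'=2N$, and gives $M\le L\le\frac32\mu(N)k^2r$.
\end{proof}

\begin{rem}
Let $A$ be a nonzero polynomial of total degree $D\ge1$ with algebraic coefficients. Theorem \ref{full}, with $k=6D$ and $r=D$, gives
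\[
\ord A(E_2,E_4,E_6)\le\ord_vA(E_2,E_4,E_6)\le108\,D^3.
\]
A bound $O(D^3)$ for the left side is contained in Nesterenko's multiplicity estimate \cite{Nes}, which also allows $A$ to depend on $q$. By the Weierstrass preparation theorem, the middle term counts all the zeros of the series in the open $p$-adic unit disc.
\end{rem}

\begin{rem}
A space of power series of dimension $\delta$ contains a nonzero element of order at least $\delta-1$. For $\chi(-1)=(-1)^k$ the formula $\dim M_k(N,\chi)=\mu(N)k/12+O_N(1)$ gives
\begin{align*}
\dim Q_k^r(N,\chi)&=\tfrac1{12}\mu(N)(r+1)(k-r)+O_N(r),\\
\dim M_{\le k}(N,\chi)&=\tfrac1{48}\mu(N)k^2+O_N(k),\\
\dim Q^r_{\le k}(N,\chi)&\ge\tfrac1{144}\mu(N)k^2r+O_N(kr).
\end{align*}
So as $k\to\infty$, at every level and uniformly in $r$, Theorems \ref{pure} and \ref{mixed} are within a factor $6+o(1)$ of the best possible bounds, and Theorem \ref{full} is within a factor $432+o(1)$.
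\end{rem}

\end{document}
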